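\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\E{\mathbb{E}}
\newcommand\Prb{\mathbb{P}}
\newcommand\cD{\mathcal{D}}
\newcommand\cG{\mathcal{G}}
\newcommand\cR{\mathcal{R}}
\newcommand\cS{\mathcal{S}}
\newcommand\cT{\mathcal{T}}
\newcommand\cW{\mathcal{W}}
\newcommand\cX{\mathcal{X}}
\newcommand\eps{\varepsilon}

\advance\textwidth2\oddsidemargin
\title{The prefix normal form of a typical word}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that almost every binary word of length $n$ shares its prefix normal form with
$2^{n-n^{\theta+o(1)}}$ words, where $\theta$ is a Brownian exponent with $0.828<\theta<0.915$.
We also show that almost every word has an exact index for binary jumbled pattern matching with
$n^{\theta+o(1)}$ bits, which is optimal. This index is built in near-linear time and answers
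queries in polylogarithmic time. The near-linear bound for computing the prefix normal form holds
for an arbitrary word once its letters are subjected to a little random noise.
\end{abstract}

\section{Introduction}

Let $w=w_1w_2\dots w_n$ be a binary word. We write $w[j,k]$ for $w_j\dots w_k$, and $|u|_1$ for
the number of 1s in a word~$u$. The function
\[
 f_w(k)=\max_{0\le j\le n-k}|w[j+1,j+k]|_1\qquad(0\le k\le n)
\]
is the \emph{profile\/} of~$w$. It grows in steps of 0 or~1, and these steps spell out a binary
word~$\tilde w$, the \emph{prefix normal form\/} of~$w$. The words that arise in this way are called
\emph{prefix normal}. The \emph{class\/} $[w]$ consists of all words of length $n$ whose prefix
normal form is~$\tilde w$.

These notions are due to Fici and Lipt\'ak~\cite{FL}, and come from \emph{binary jumbled pattern
matching}. There one wants to replace $w$ by an \emph{index\/} that tells us, for any $x$ and~$y$,
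whether some subword has exactly $x$ ones and $y$ zeros. If $k=x+y\le n$ and $\bar w$ is the
complement of~$w$, the answer is yes precisely when $k-f_{\bar w}(k)\le x\le f_w(k)$. So the prefix
normal forms of $w$ and $\bar w$ make up an index with $2n$ bits, see~\cite{BFLRS}. The basic
questions are how much information such an index has to carry, and how fast it can be built.

The first question is one about the sizes of the classes, whose irregular behaviour was already
noted in~\cite{FL}. Balister and Gerke~\cite{BG} proved that there are $2^{n-\Theta((\log n)^2)}$
classes. Thus an average class has only $2^{\Theta((\log n)^2)}$ members, and every index needs
$n-O((\log n)^2)$ bits for some words. They also constructed a class with
$2^{n-O(\sqrt{n\log n})}$ members. These results do not say where between the two extremes the
class of a typical word lies, and this is what we determine.

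Let $X$ and $Y$ be independent two-sided standard Brownian motions, and put
\[
 Q_T=\Prb\big(Y(t)\ge X(t)-1\text{ for all }|t|\le T\ \big|\ X\big),\qquad
 \Psi(T)=T\,\E\min\{1,TQ_T\}.
\]
We define
\[
 \theta=\limsup_{T\to\infty}\frac{\log\Psi(T)}{\log T}.
\]
We say that \emph{almost all\/} words of length $n$ have a property if only $o(2^n)$ of them fail it.

\begin{theorem}\label{t:1}
 For every $\eps>0$, almost all binary words $w$ of length $n$ satisfy
 \[
  2^{n-n^{\theta+\eps}}\le |[w]|\le 2^{n-n^{\theta-\eps}}.
 \]
 Moreover, $2\sqrt2-2\le\theta\le\sqrt2-\frac12$.
\end{theorem}

In particular, fewer than $2^{n^{0.915}}$ prefix normal words account for the prefix normal forms
of almost all words. The reason is that most positions of a random word are not the end of any
subword that attains the profile. For a subword to attain it, the associated random walk seen from
its left end must stay above the walk seen from its right end. Given the right end, $Q_n$ is
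roughly the chance that one of the $n$ possible left ends does this. So $\Psi(n)$ estimates the
number of positions that matter. The integer moments of the one-sided version of $Q_T$ are survival
probabilities in the pursuit problem of Bramson and Griffeath~\cite{BrGr}, and its typical size was
studied by Mallein and Mi{\l}o\'s~\cite{MM}.

For the second question, Chan and Lewenstein~\cite{CL} obtained the first truly subquadratic
algorithm, by way of $(\min,+)$-convolution of bounded monotone sequences. The best worst-case time
is now $n^{3/2+o(1)}$, by Chi, Duan, Xie and Zhang~\cite{CDXZ}; a deterministic version is given
in~\cite{JPSX}. By a reduction of Hajiaghayi, Mittal and Seddighin~\cite{HMS}, near-linear time for
that convolution problem would give time $n^{3/2+o(1)}$ for arbitrary $(\min,+)$-convolution with
entries $O(n)$, for which the exponent 2 has only just been broken~\cite{AV}. We show that slow
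instances are destroyed by a little noise, in the sense of smoothed analysis~\cite{ST}. Running
times refer to the word RAM.

\begin{theorem}\label{t:2}
 There is a deterministic algorithm that computes $\tilde w$ for every word $w$ and has the
 following property. If $0<p\le\frac12$ and $w$ is obtained from an arbitrary word of length $n$ by
 flipping each letter independently with probability~$p$, then the running time is
 $O(p^{-1}n(\log n)^4)$, both in expectation and with probability $1-O(n^{-5})$.
\end{theorem}

The case $p=\frac12$ is that of a uniformly random word, and the bound is polynomially below
$n^{3/2}$ as soon as $p\ge n^{-1/2+\eps}$. Combining the ideas behind the two theorems, we settle
the indexing problem for almost all words, up to factors $n^{o(1)}$ in construction time, space and
query time at once.

\begin{theorem}\label{t:3}
 There is an index for binary jumbled pattern matching that is correct for every word and, for
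 almost all words of length~$n$, is built in time $O(n(\log n)^4)$, occupies $n^{\theta+o(1)}$ bits,
 and answers each query in time $O((\log n)^6)$ without access to the word. Every correct index
 occupies at least $n^{\theta-o(1)}$ bits for almost all words.
\end{theorem}

We do not improve the worst-case exponent $3/2$, and we do not know a closed form for~$\theta$.

Several of our methods are borrowed. Pruning from coarse scales to fine ones is standard for
$(\min,+)$-products with bounded differences~\cite{BGSV,CDXZ}. Lemma~\ref{l:near} is a relative of
the winner gap estimates of Beier and V\"ocking~\cite{BV}. The upper bound on $\theta$ uses
fractional moments and a change of measure, as in~\cite{DGLT}. The upper bound on $|[w]|$ uses a
multiscale second moment argument of the kind found in~\cite{DPRZ}, and counts forced letters as in
the coding lemma of Paturi, Pudl\'ak and Zane~\cite{PPZ}.

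\section{Proofs}

Logarithms are natural and $n$ is large. Let $S(j)=2|w[1,j]|_1-j$ be the walk of~$w$. A
\emph{window\/} is a pair of integers $(a,b)$ with $0\le a\le b\le n$. Its \emph{length\/} is $b-a$
and its \emph{gain\/} is $S(b)-S(a)$. The largest gain at length $k$ is $F(k)=2f_w(k)-k$, and
$F(k+1)-F(k)=\pm1$. The \emph{deficit\/} of a window is $F(b-a)$ minus its gain, and a window of
deficit 0 is \emph{optimal}. We use the same terms with other functions in place of~$S$.

Let $\omega(L)=\max_{|i-j|\le L}|S(i)-S(j)|$, so that $\omega(L)\le L$ and
$\omega(2L)\le2\omega(L)$ for integers~$L$. Shortening or extending an optimal window shows that
$|F(k)-F(k')|\le2\omega(|k-k'|)$. So if each end of a window moves by at most~$L$, then
\begin{equation}\label{e:move}
 \text{its gain changes by at most $2\omega(L)$ and its deficit by at most $6\omega(L)$.}
\end{equation}
To \emph{round\/} a window to mesh $L$ is to round both ends down to multiples of~$L$.

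We need the following facts about Gaussian processes.
\begin{enumerate}[label=G\arabic*)]
\item\label{G1} (Sakhanenko~\cite{Sak}, extending Koml\'os, Major and Tusn\'ady~\cite{KMT}.)
There is an absolute constant $C_0$ with the following property. If the letters of $w$ are
independent, then $S$ can be coupled with a walk $G$ whose steps are independent Gaussians, with the
same means and variances as those of~$S$, so that $\max_j|S(j)-G(j)|\le C_0\log n$ with probability
$1-O(n^{-10})$. For uniform~$w$ we take $G$ to be a standard Brownian motion $B$ at integer times.
\item\label{G2} (Cameron--Martin.) Let $G$ be a Brownian motion, or a Gaussian walk with step
variances~$v_i$. Put $\|h\|^2=\int h'(t)^2\,dt$ or $\|h\|^2=\sum_i(h(i)-h(i-1))^2/v_i$, respectively.
The increments of $G+h$ have a density $\ell_h$ with respect to those of~$G$, and
$\E\,\ell_h^{\,s}=e^{s(s-1)\|h\|^2/2}$ for all real~$s$. By H\"older's inequality, for any event $A$
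depending on the increments and any $0<\gamma<1$,
\begin{equation}\label{e:CM}
 \Prb(A)=\E(\ell_h1_{A+h})\le\Prb(A+h)^{1-\gamma}e^{\|h\|^2/(2\gamma)}.
\end{equation}
\item\label{G3} We have $\E Q_T=\Theta(1/T)$ and $\E Q_T^2\le T^{-3/2+o(1)}$. The first estimate is
the reflection principle. For the second, Spitzer~\cite{Spi} showed that the exit time of planar
Brownian motion from a wedge of angle $\alpha$ has finite moments of all orders below
$\pi/(2\alpha)$. Keeping two independent copies of $Y$ above $X-1$ corresponds to $\alpha=2\pi/3$,
and the two time directions are independent.
\item\label{G4} (Borell~\cite{Bor}.) Let $W,W'$ be independent Brownian motions and $0<\rho<1$. Let
$A$ be an event determined by $\rho W+\sqrt{1-\rho^2}\,W'$ and $A'$ an event determined by~$W$. Let
$\xi,\eta$ be jointly Gaussian standard normal variables with correlation~$\rho$. If
$\Prb(A)=\Prb(\xi\ge x)$ and $\Prb(A')=\Prb(\eta\ge y)$, then
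$\Prb(A\cap A')\le\Prb(\xi\ge x,\ \eta\ge y)$.
\end{enumerate}

We begin with the estimates for~$\theta$, as the rest of the argument uses that $\theta>\frac34$.

\begin{proof}[Proof of the bounds on $\theta$ in Theorem~\ref{t:1}.]
The process $W=(Y-X)/\sqrt2$ is a standard Brownian motion which has correlation $1/\sqrt2$
with~$-X$. Let $A$ be the event that $Y\ge X-1$ on $[-T,T]$, and let $A'=\{Q_T>1/T\}$. Apply
\ref{G4} with $\xi=(\eta+\eta')/\sqrt2$, where $\eta,\eta'$ are independent standard normal
variables. Writing $Q^*=\Prb(\xi\ge x\mid\eta)$, we get
\begin{align*}
 \E\min\{1/T,Q_T\}&=\Prb(A)-\Prb(A\cap A')+\Prb(A')/T\\
 &\ge\Prb(\xi\ge x,\ \eta<y)+\Prb(\eta\ge y)/T\ \ge\ \E\min\{1/T,Q^*\}.
\end{align*}
By \ref{G3}, $x\sim\sqrt{2\log T}$. The event $\eta\ge(\sqrt2-1)x$ has probability
$T^{-(\sqrt2-1)^2+o(1)}$, and on it $Q^*\ge\Prb(\eta'\ge x)=\Theta(1/T)$. Hence
$\theta\ge1-(\sqrt2-1)^2=2\sqrt2-2$.

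For the other bound let $q=\Prb(Y\ge X-1\text{ on }[0,T]\mid X)$, so that $Q_T$ is the product of
two independent copies of~$q$. For $0<\lambda<1$ we have $\min\{1,z\}\le z^\lambda$, and so
$\Psi(T)\le T^{1+\lambda}(\E q^\lambda)^2$. Fix $c>1$ and put $h(t)=c\sqrt2(\sqrt{1+t}-1)$ on
$[0,T]$. Then $\|h\|^2=\frac{c^2}2\log(1+T)$. Let $\ell_h$ be the density from \ref{G2} for~$X$. Then
\[
 \E(q\ell_h)=\Prb\big(Y\ge X+h-1\text{ on }[0,T]\big)
 =\Prb\big(W(t)+c+\tfrac1{\sqrt2}\ge c\sqrt{1+t}\text{ on }[0,T]\big).
\]
On the last event the martingale $(W(t)+c+\frac1{\sqrt2})^2-(1+t)$ stays positive and ends at a value
of at least $(c^2-1)(1+T)$. Stopping it at zero and using Markov's inequality gives
$\E(q\ell_h)=O(1/T)$. By H\"older's inequality,
\[
 \E q^\lambda\le\big(\E(q\ell_h)\big)^\lambda\big(\E\,\ell_h^{-\lambda/(1-\lambda)}\big)^{1-\lambda}
 =O\big(T^{-\lambda+c^2\lambda/(4(1-\lambda))}\big).
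\]
Letting $c$ tend to 1 gives $\theta\le1-\lambda+\lambda/(2(1-\lambda))$. This equals $\sqrt2-\frac12$
at $\lambda=1-1/\sqrt2$.
\end{proof}

The next lemma says that the nearly optimal windows of a given length occur in only a few places.
It is used in all three theorems.

\begin{lemma}\label{l:near}
 Let $0<p\le\frac12$. Suppose that the letters of $w$ are independent and that each equals $1$ with
 a probability in $[p,1-p]$. With probability $1-O(n^{-5})$, the following holds for all integers
 $k\le n$ and $\sigma\ge\log n$ such that $H:=\lceil p^{-1}\sigma^2\log n\rceil\le k/2$. The left
 ends of the windows of length $k$ and deficit at most $\sigma$ can be covered by $O(\log n)$
 intervals of length~$H$. The implied constants are absolute.
\end{lemma}

\begin{proof}
Fix $k$ and~$\sigma$. By \ref{G1} we may replace $S$ by $G$, and $\sigma$ by
$\sigma'=(4C_0+1)\sigma$. Cut the integers into \emph{blocks\/} of $H$ consecutive integers. Call a
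block \emph{active\/} if it contains the right end of a window of length $k$ and deficit at
most~$\sigma'$. It is enough to show that $O(\log n)$ blocks are active.

For a block $J$ let $J^+$ be the union of $J$ and its two neighbours, and put
\[
 h_J(x)=3\sigma'\max\{0,\,1-\mathrm{dist}(x,J)/H\}.
\]
This function vanishes outside~$J^+$. The steps of $G$ have variance at least $2p$, so
$\|h_J\|^2=O(1/\log n)$. Say that distinct blocks $J$ and $K$ \emph{clash\/} if $J^+$ meets $K^+$, or
$J-k$ meets $K^+$, or $K-k$ meets~$J^+$. Each block clashes with at most 12 others. Also $J-k$
misses $J^+$, as $k\ge2H$.

Let $m=\lceil\log n\rceil$. For a clash-free family $\cS$ of $m$ blocks meeting $[0,n]$, let $A_\cS$
be the event that they are all active, and let $h_\cS=\sum_{J\in\cS}h_J$. Suppose $A_\cS$ holds and
add $h_\cS$ to~$G$. No gain rises by more than~$3\sigma'$. A window of length $k$ whose right end is
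in a block of $\cS$ has its gain raised by exactly~$3\sigma'$. So the largest gain at length $k$ rises
by between $2\sigma'$ and $3\sigma'$, and the blocks of $\cS$ remain active. A window whose right end
lies in no $J^+$ with $J\in\cS$ does not have its gain raised, so its deficit is now at
least~$2\sigma'$. Thus $G+h_\cS$ has at most $3m$ active blocks, and they include those of~$\cS$.

It follows that any path lies in at most $\binom{3m}m\le8^m$ of the events $A_\cS+h_\cS$. There are
at most $(n+1)^m$ families~$\cS$, and $\|h_\cS\|^2=O(m/\log n)$. By \eqref{e:CM} with
$\gamma=1/\log n$, and concavity,
\[
 \sum_\cS\Prb(A_\cS)\le e^{O(m)}\sum_\cS\Prb(A_\cS+h_\cS)^{1-\gamma}
 \le e^{O(m)}(n+1)^{\gamma m}8^m\le C_1^m
\]
for an absolute constant $C_1\ge1$. If at least $13e^8C_1m$ blocks are active, then a clash-free set
of at least $e^8C_1m$ blocks is active, and so at least $(e^8C_1)^m$ of the events $A_\cS$ hold.
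This has probability at most $e^{-8m}\le n^{-8}$. We finish with a union bound over the at most $n^2$
pairs $(k,\sigma)$.
\end{proof}

For a uniformly random word~$w$, let $\cT$ be the event that the bound in \ref{G1} holds, that the
conclusion of Lemma~\ref{l:near} holds with $p=\frac12$, and that for every $L\ge1$ both $S$ and $B$
vary by at most $\sqrt L\log n$ on each subinterval of $[0,n]$ of length at most~$L$. The last
condition fails with probability $e^{-\Omega((\log n)^2)}$, by Hoeffding's inequality and the
reflection principle. So $\Prb(\cT)=1-O(n^{-5})$. On~$\cT$, for any fixed $c$ and any integer $L$
with $1\le L\le2k/(\log n)^4$,
\begin{equation}\label{e:few}
 \begin{gathered}
 \text{the left ends of the windows of length $k$ and deficit at most $c\sqrt L\log n$}\\
 \text{meet only $O((\log n)^4)$ of the intervals $[iL,(i+1)L)$.}
 \end{gathered}
\end{equation}

\begin{lemma}\label{l:ends}
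 Choose one optimal window of each length, in any way, and let $P$ be the set of their ends. For
 every $\eps>0$ we have $|P|\le n^{\theta+\eps}$ for almost all words.
\end{lemma}

\begin{proof}
Let $w$ be uniformly random. Define the \emph{clearance\/} of a window $(a,b)$ to be
$\min\{a,b-a,n-b\}$, and write $\kappa(k)=\min\{k,n-k\}+1$.

{\bf Claim:} Fix $k$ and $R\ge1$. The probability that $\cT$ holds and some window $(a,b)$ of length
$k$ and deficit $O(\sqrt R\log n)$ has $\min\{a,n-b\}\le3R$ is $O(\sqrt{R/\kappa(k)}\log n)$.

By symmetry we may assume $a\le3R$. Then $(0,k)$ has deficit $O(\sqrt R\log n)$ by~\eqref{e:move}.
So the walk $j\mapsto S(j+k)-S(j)-S(k)$, for $0\le j<\kappa(k)$, stays below $O(\sqrt R\log n)$. Its
steps are independent and equal $-2,0,2$ with probabilities $\frac14,\frac12,\frac14$. The claim now
follows from the reflection principle.

Take $R=\sqrt n$ and sum over~$k$. The expected number of lengths that have an optimal window of
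clearance below $\sqrt n$ is then $O(n^{3/4}\log n)$. As $\theta>\frac34$, these lengths can be
ignored. We will show, for $\sqrt n\le R\le n$, that the optimal windows with clearance in $[R,2R)$
have $n^{\theta+o(1)}$ distinct right ends or fewer in expectation, uniformly in~$R$. Reversing the
word gives the same bound for left ends. Summing over $O(\log n)$ values of $R$ and using Markov's
inequality then proves the lemma.

Put $T=\lfloor R/(\log n)^4\rfloor$. By a \emph{grid window\/} we mean a window whose ends are
multiples of $T$ and whose clearance is in $[R/2,3R]$. Each window under consideration rounds to a
grid window. Call a grid window \emph{promising\/} if its deficit is at most $C_2\sqrt T\log n$,
where $C_2$ is a large constant.

On~$\cT$, \eqref{e:few} shows that there are $O((\log n)^8)$ promising windows of length at
most~$3R$. Every other grid window has $\min\{a,n-b\}\le3R$, and there are $O(R/T)$ such windows of
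each length. The lengths $k$ of grid windows are multiples of $T$ with $\kappa(k)\ge R/2$, so
$\sum\kappa(k)^{-1/2}=O(\sqrt n/T)$. By the claim, the expected number of promising windows is
\begin{equation}\label{e:prom}
 O\big((\log n)^8\big)+O\Big(\frac RT\cdot\frac{\sqrt n}T\cdot\sqrt R\log n\Big)
 =O\big(\sqrt{n/R}\,(\log n)^9\big).
\end{equation}

Now fix a grid window $(a_0,b_0)$ and put $s=(4C_0+2)\log n$. Let $N$ be the number of integers
$b\in[b_0,b_0+T)$ for which some integer $a\in[a_0,a_0+T)$ satisfies
\begin{equation}\label{e:local}
 B(a+t)-B(a)\ge B(b+t)-B(b)-s\qquad\text{for all real }|t|\le T.
\end{equation}
On~$\cT$, every optimal window that rounds to $(a_0,b_0)$ satisfies~\eqref{e:local}. The variable $N$
depends only on the increments of $B$ in the disjoint intervals $I=[a_0-T,a_0+2T]$ and
$J=[b_0-T,b_0+2T]$. Fix $b$, condition on the increments in~$J$, and take a union bound over~$a$.
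By Brownian scaling,
\begin{equation}\label{e:N}
 \E N\le T\,\E\min\{1,TQ_{T/s^2}\}\le s^4\Psi(T/s^2)\le R^{\theta+o(1)}.
\end{equation}

Let $B^\circ$ be obtained from $B$ by setting the increments inside $I$ and $J$ to zero. Let $\cD$ be
the event that $(a_0,b_0)$ has deficit at most $C_3\sqrt T\log n$ with respect to~$B^\circ$. Then
$\cD$ is independent of~$N$. On $\cT$ we have $|B^\circ(j)-S(j)|=O(\sqrt T\log n)$ for all~$j$. So we
can choose first $C_3$ and then $C_2$ such that, on~$\cT$, the event $\cD$ holds whenever an optimal
window rounds to $(a_0,b_0)$, and $\cD$ implies that $(a_0,b_0)$ is promising. Sum over all grid
windows. By \eqref{e:prom} and~\eqref{e:N}, the expected number of right ends is at most
\[
 n\,\Prb(\cT^c)+\sum\E(N)\Prb(\cD)\le\sqrt{n/R}\,R^{\theta+o(1)}\le n^{\theta+o(1)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound on the class size in Theorem~\ref{t:1}.]
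With $P$ as in Lemma~\ref{l:ends}, we have
\[
 F(k)=\max\{S(b)-S(a):a,b\in P,\ b-a=k\}.
\]
So the pairs $(j,S(j))$ with $j\in P$ determine the class of~$w$. Almost all words have
$|P|\le n^{\theta+\eps/3}$, and hence almost all words lie in a family of at most
$2^{n^{\theta+\eps/2}}$ classes. The classes in this family with fewer than
$2^{n-n^{\theta+\eps}}$ members contain only $o(2^n)$ words between them.
\end{proof}

\begin{proof}[Proof of the upper bound on the class size in Theorem~\ref{t:1}.]
We first turn the definition of $\theta$ into an event at a single scale. We then repeat this event
at all scales to find many distinct right ends of optimal windows. Finally, we show that these ends
force many letters of the word. Fix $0<\eps<\frac14$.

{\bf Claim 1:} There are an integer $M\ge3$, a number~$q$, and a measurable set $\cR$ of pairs
$(X,Y)$ of paths on $[-(M-1),M-1]$ with the following properties, where $r=\Prb((X,Y)\in\cR)$.
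\begin{enumerate}[label=(\alph*)]
\item On $\cR$ we have $Y-X\ge-1$ throughout, and $Y-X\ge2\sqrt M$ at both endpoints.
\item For every fixed $X$ the probability of $\cR$ is at most~$q$. For every fixed $Y$ it is at most
$Mr/2$.
\item $2/M\le q\le Mr/2$ and $Mr/q\ge M^{\theta-\eps}$.
\end{enumerate}

Since $Q_T$ decreases with~$T$, there are arbitrarily large integers $M$ such that
$M\,\E\min\{1,MQ_{M-1}\}\ge M^{\theta-o(1)}$. Let $Q'$ be the conditional probability, given~$X$, of
the conditions in~(a). Adding $h(t)=(2\sqrt M+1)|t|/(M-1)$ to a path $Y\ge X-1$ produces a path
satisfying~(a), and $\|h\|^2=O(1)$. So \eqref{e:CM} with $\gamma=(\log M)^{-1/2}$ gives
$Q'\ge M^{-o(1)}Q_{M-1}$ whenever $Q_{M-1}\ge M^{-2}$. Values below $M^{-2}$ contribute at most 1 to
either of $M\,\E\min\{1,MQ_{M-1}\}$ and $M\,\E\min\{1,MQ'\}$. By the pigeonhole principle there is
therefore a $q_0\le1$ such that $\cX=\{X:q_0/2<Q'\le q_0\}$ satisfies
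\[
 M\,\Prb(\cX)\min\{1,Mq_0\}\ge M^{\theta-o(1)}.
\]
Let $\cR_1$ be the set of pairs that satisfy (a) and have $X\in\cX$. Let $r_1$ be its probability,
and put $q=\max\{q_0,2/M\}$. As $r_1\ge\Prb(\cX)q_0/2$, we have $Mr_1/q\ge M^{\theta-o(1)}$. In
particular $r_1\ge M^{\theta-2-o(1)}$.

Let $g(Y)$ be the probability of $\cR_1$ for fixed~$Y$. It is at most $\Prb(X\le Y+1\mid Y)$, which
by symmetry has the law of~$Q_{M-1}$. Form $\cR$ by deleting from $\cR_1$ all pairs with
$g(Y)>Mr_1/4$. By \ref{G3} the deleted pairs have probability at most
\[
 4\,\E\big(g(Y)^2\big)/(Mr_1)\le M^{-5/2+o(1)}/r_1.
\]
This is less than $r_1/2$ for large~$M$, because $\theta>\frac34$. Hence $r\ge r_1/2$, and Claim~1
follows. From now on $M$, $q$ and $\cR$ are fixed, and constants may depend on them. Note that (c)
gives $M^2r\ge4$.

Let $w$ be uniformly random. For $0\le x\le n/2$ put $U(x)=B(x)$ and $V(x)=B(n)-B(n-x)$. These are
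independent Brownian motions. Let $m=M^D$ with $12m\le n$, and let $0<\delta<1$. For integers
$a,b\in[2m,3m)$ define
\[
 Y(t)=U(a+t)-U(a),\qquad X(t)=V(b)-V(b-t),\qquad Z=Y-X\qquad(-a\le t\le b).
\]
Then $Z(t)$ is the gain of $(a,n-b)$ minus that of $(a+t,n-b+t)$, both taken with respect to~$B$.
For each \emph{level\/} $0\le i<D$ let
\[
 Y^{(i)}(\pm u)=M^{-i/2}\big(Y(\pm M^i(1+u))-Y(\pm M^i)\big)\qquad(0\le u\le M-1),
\]
and define $X^{(i)}$ in the same way. These are $2D$ independent two-sided Brownian motions. Those at
level $i$ use the increments at distances from $M^i$ to $M^{i+1}$ from $a$ and from~$b$. Call $(a,b)$
\emph{good}, and denote this event by $\cG(a,b)$, if
\begin{itemize}
\item $(X^{(i)},Y^{(i)})\in\cR$ at every level~$i$, and
\item $U$ varies by at most $\sqrt m/4$ on each of $[\delta m,a-m]$ and $[a+m,6m]$, and $V$ does so on
each of $[\delta m,b-m]$ and $[b+m,6m]$.
\end{itemize}
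The second condition is independent of the first, and its probability is at least an absolute
constant $c_0>0$. So $\Prb(\cG(a,b))\ge c_0r^D$.

{\bf Claim 2:} There is a $c_1>0$, independent of $D$ and~$\delta$, such that with probability at
least $c_1$ there are at least $c_1m^{\theta-\eps}$ values of $b$ that occur in a good pair.

Consider two pairs $(a,b)$ and $(a',b')$. Let $\alpha$ and $\beta$ be the least non-negative integers
with $|a-a'|<M^\alpha$ and $|b-b'|<M^\beta$. If $\alpha\ge3$, call the increments of $U$ within
distance $M^{\alpha-2}$ of $a'$ \emph{fresh}. Their distance from $a$ is between $M^{\alpha-2}$ and
$M^{\alpha+1}$, so the first pair uses them only at levels $\alpha-2$, $\alpha-1$ and~$\alpha$. Define
the fresh increments of $V$ near $b'$ in the same way, using~$\beta$.

Ignore the second condition for both pairs. For the first pair, ignore also the at most six levels
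that use fresh increments. Its remaining levels succeed with probability $O(r^D)$. Now condition on
all increments that are not fresh. For the second pair, the levels $i\le\max\{\alpha,\beta\}-3$ are
then independent. At levels $i\le\min\{\alpha,\beta\}-3$ both paths are fresh, and the probability
of success is~$r$. At the rest of these levels one path is fresh and the other is fixed, so (b)
applies. Therefore
\begin{equation}\label{e:two}
 \Prb\big(\cG(a,b)\cap\cG(a',b')\big)=
 \begin{cases}
  O\big(r^{D+\beta}q^{\alpha-\beta}\big)&\text{if }\alpha\ge\beta,\\
  O\big(r^{D+\alpha}(Mr/2)^{\beta-\alpha}\big)&\text{if }\alpha<\beta.
 \end{cases}
\end{equation}

Let $K$ be the number of good pairs, and $K_b$ the number with second coordinate~$b$. Then
$\E K\ge c_0(M^2r)^D$. Given $(a,b)$, there are at most $4M^{\alpha+\beta}$ pairs $(a',b')$ with given
$\alpha,\beta\le D$. Using \eqref{e:two}, $q\le Mr/2$ and $M^2r\ge4$, we obtain
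\[
 \E K^2=O\Big((M^2r)^D\sum_{\alpha,\beta\le D}(M^2r)^{\max\{\alpha,\beta\}}2^{-|\alpha-\beta|}\Big)
 =O\big((M^2r)^{2D}\big).
\]
Taking only the terms with $\beta=0$, and using $Mq\ge2$, we obtain
\[
 \E\sum_bK_b^2=O\Big((M^2r)^D\sum_{\alpha\le D}(Mq)^\alpha\Big)=O\big((M^2r)^D(Mq)^D\big).
\]
By the Paley--Zygmund and Markov inequalities, with probability bounded away from zero we have both
$K\ge\E K/2$ and $\sum_bK_b^2=O((M^2r)^D(Mq)^D)$. By Cauchy--Schwarz, the number of $b$ with $K_b>0$
is then at least $K^2/\sum_bK_b^2=\Omega((Mr/q)^D)$. Claim~2 now follows from~(c).

Next we raise the probability. Given $\eta>0$, choose an integer $s$ with $(1-c_1)^s<\eta$. Then
choose $\delta=6M^{-g}$, with $g$ an integer so large that
\begin{equation}\label{e:origin}
 \text{$U$ and $V$ each vary by at most $\sqrt m/4$ on $[0,\delta m]$}
\end{equation}
has probability at least $1-\eta/s$. By scaling, $g$ does not depend on~$m$. Let $m_1$ be the largest
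power of $M$ with $12m_1\le n$, and put $m_{j+1}=M^{-g}m_j$. The event in Claim~2 for $m=m_j$ depends
only on the increments of $U$ and $V$ in $[6m_{j+1},6m_j]$. So these events are independent for
$j=1,\dots,s$. Hence, with probability at least $1-2\eta-o(1)$, the event $\cT$ holds and there is an
$m=\Theta(n)$ for which both \eqref{e:origin} and the event in Claim~2 hold. Assume that this is so.

Let $(a,b)$ be good. By~(a), $Z(\pm M^i)-Z(\pm1)\ge2M^{i/2}$ for $1\le i\le D$. Also by~(a),
$Z(\pm t)\ge Z(\pm M^i)-M^{i/2}$ for $M^i\le t\le M^{i+1}$ and $i<D$. Beyond distance~$m$, the second
condition of goodness and \eqref{e:origin} show that $Z$ drops by at most $\frac34\sqrt m$ from
$Z(\pm m)$. On $\cT$ we have $Z(t)=O(\log n)$ for $|t|\le M$. Altogether,
\[
 Z(t)\ge\sqrt{|t|/M}-O(\log n)\qquad\text{for all }-a\le t\le b.
\]
If $(a+t,n-b+t)$ is optimal for~$S$, then $Z(t)\le4C_0\log n$. Thus every optimal window of length
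$k=n-a-b$ has its right end within $O((\log n)^2)$ of $n-b$.

Call position $j+1\le n$ \emph{forced\/} if $S(j)-S(i)+1>F(j+1-i)$ for some $i\le j$. Whether
position $j+1$ is forced depends only on $F$ and $w[1,j]$, and the letter in a forced position must
be~0.

For $(a,b)$ and $k$ as above, let $k'\ge k$ be maximal with $F(k')=F(k)+k'-k$, and let $(i,j)$ be an
optimal window of length~$k'$. Its first $k$ letters form an optimal window, and its remaining
letters are all~1. On~$\cT$ no run is longer than $(\log n)^2$. So $j$ is within $O((\log n)^2)$ of
$n-b$, and in particular $j<n$. By the maximality of $k'$ we have $F(k'+1)=F(k')-1$, so position
$j+1$ is forced. Hence $w$ has $\Omega(n^{\theta-\eps}/(\log n)^2)$ forced positions. As $\eta$ was
arbitrary, almost all words have at least $N:=n^{\theta-2\eps}+1$ forced positions.

It remains to count. Fix a class, and with it the function~$F$. Generate a word from left to right
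by writing 0 in each forced position and tossing a fair coin in each of the others. A member of the
class with at least $N$ forced positions appears with probability at least $2^{N-n}$. So there are
at most $2^{n-N}$ such members. If the class has more than $2^{n-N+1}$ members, then at least half of
them have fewer than $N$ forced positions. Such classes therefore contain only $o(2^n)$ words
between them, and almost all words have $|[w]|\le2^{n-n^{\theta-2\eps}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:2}.]
Let $L$ run down through the powers of~2. We maintain a list $\cW_L$ of windows whose ends are
multiples of~$L$, such that every optimal window rounds to a member of~$\cW_L$. For the least power
of 2 above $n$ the list consists of $(0,0)$.

Given $\cW_{2L}$, the \emph{candidates\/} at mesh $L$ are the windows with ends that are multiples of
$L$ and that round to a member of~$\cW_{2L}$. There are at most $4|\cW_{2L}|$ of them. For each
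multiple $k\le n$ of~$L$, let $\hat F(k)$ be the largest gain of a candidate of length~$k$. An optimal
window of length $k$ rounds to a candidate of the same length, so $F(k)-2L\le\hat F(k)\le F(k)$. Let
$\cW_L$ consist of the candidates whose gain is at least $\hat F(k)-6L$, where $k$ is their length.
By~\eqref{e:move} the list has the required property, and all its members have deficit at most~$8L$.
At $L=1$ we have $\hat F=F$. This gives~$\tilde w$, together with an optimal window of each length.

The running time is $O(n+\sum_L|\cW_L|)$, which is always $O(n^2)$. Assume that the conclusion of
Lemma~\ref{l:near} holds, and apply it with $\sigma=\max\{8L,\lceil\log n\rceil\}$. Each of the
$O(n/L)$ lengths $k\ge2H$ contributes $O((H/L)\log n)$ windows to~$\cW_L$. There are $O(H/L)$ shorter
lengths, and each contributes $O(n/L)$ windows. Hence
\[
 |\cW_L|=O\big(nHL^{-2}\log n\big)=O\big(p^{-1}n(\log n)^2(1+L^{-2}(\log n)^2)\big).
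\]
Summing over $L$ gives $O(p^{-1}n(\log n)^4)$. The exceptional event has probability $O(n^{-5})$, so
the same bound holds in expectation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:3}.]
It is enough to build a structure that returns $F(k)$ on input~$k$, and to do so for both $w$
and~$\bar w$. Run the algorithm of Theorem~\ref{t:2} and choose one optimal window of each length.
Let $L_0$ be the largest power of 2 that is at most~$\sqrt n$. By an \emph{$L$-interval\/} we mean an
interval $[iL,(i+1)L)$ with $i\ge0$. We store
\begin{itemize}
\item $F(k)$ for all $k\le n^{3/4}$, and $\omega(L)$ for all powers of two $L\le L_0$;
\item the set $P$ of ends of the chosen windows, in increasing order, with the values of $S$ on~$P$;
\item for each multiple $k_0$ of~$L_0$, the list of $L_0$-intervals that contain the left end of a
chosen window whose length is in $[k_0,k_0+L_0)$ and exceeds~$n^{3/4}$.
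\end{itemize}
Given the chosen windows, this takes $O(n\log n)$ further time. On~$\cT$, shortening a chosen window
to length $k_0$ leaves a deficit of $O(\sqrt{L_0}\log n)$, so by \eqref{e:few} each list has
$O((\log n)^4)$ members. By Lemma~\ref{l:ends} and $\theta>\frac34$, the structure occupies at most
$n^{\theta+o(1)}$ bits for almost all words.

Let $k>n^{3/4}$ be a query, and let $a^*$ be the left end of the chosen window of length~$k$. Start
with $L=L_0$ and the stored list for~$k$. For each $L$-interval $I$ in the current list, use binary
search to find some $a\in P\cap I$ and some $b\in P\cap(I+k)$. Discard $I$ if either set is empty, and
otherwise put $e(I)=S(b)-S(a)$. If $L=1$, return the largest value of~$e$. If $L>1$, keep only the
intervals for which $e(I)$ is within $4\omega(L)$ of the largest value, cut each of them in half, and
repeat with~$L/2$.

To see that this is correct, put $a'=\min\{a,b-k\}$. Then $a'\in I$, and $(a',a'+k)$ is a window whose
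gain is within $2\omega(L)$ of~$e(I)$. So $e(I)\le F(k)+2\omega(L)$. The interval containing $a^*$ has
$e(I)\ge F(k)-2\omega(L)$, so it is always kept. At $L=1$ every $e(I)$ is the gain of a window of
length~$k$, and so the answer is~$F(k)$. Moreover, each interval that is kept contains the left end of
a window of length $k$ and deficit at most $8\omega(L)$. On~$\cT$ there are $O((\log n)^4)$ such
intervals, by~\eqref{e:few}. There are $O(\log n)$ rounds and each search takes $O(\log n)$ steps, so
the query time is $O((\log n)^6)$.

Finally, consider any correct index, and fix $\eps>0$. The answers to all queries determine the
profile, so words of length $n$ with the same index lie in the same class. Put $N=n^{\theta-\eps}$.
There are fewer than $2^{N/2+1}$ indexes with at most $N/2$ bits. They serve at most
$2^{n-N/2+1}=o(2^n)$ words with $|[w]|\le2^{n-N}$. By Theorem~\ref{t:1}, almost all words therefore
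need more than $N/2$ bits.
\end{proof}

\end{document}
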